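# A short proof of the large deviation theorem for relay-augmented wireless networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Jahnel, Keeler and Patterson proved large deviation bounds for the users with bad quality of service in a dense network of mobile users that relay for one another. Their proof uses an auxiliary discrete network, semicontinuity arguments, Varadhan's lemma and a sprinkling construction. We give a proof consisting of one deterministic comparison lemma and the formula for Poisson probabilities. It uses no result from large deviation theory. It also shows that the semicontinuity hypotheses are unnecessary, so the two bounds always hold together.

## 1. Model and results

### 1.1 The model

We use the model of [1]; numbered references to [1] are to the arXiv version. "Increasing" and "decreasing" are meant in the weak sense.

Let $I=[0,T)$ and $W=[-r,r]^d$. Let $\mathcal L$ be the space of $J_1$-Lipschitz paths $I\to W$ with the supremum norm. The base station is the constant path $o$ at the origin. Write $\mathcal M$ for the finite Borel measures on $\mathcal L$, and $|\nu|=\nu(\mathcal L)$.

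Fix $\mu\in\mathcal M$. The users form a Poisson process $X^\lambda$ with intensity $\lambda\mu$, and $L_\lambda=\lambda^{-1}\sum_{x\in X^\lambda}\delta_x$. The relative entropy is
$$
h(\nu)=\int\varphi\Big(\frac{d\nu}{d\mu}\Big)\,d\mu,\qquad \varphi(s)=s\log s-s+1,
$$
with $0\log0=0$, and with $h(\nu)=\infty$ unless $\nu\ll\mu$.

Let $\ell:[0,\infty)\to(0,\infty)$ be Lipschitz, and let $g:[0,\infty)\to[0,\infty)$ be Lipschitz and increasing. Put $k_t(x,y)=\ell(|x_t-y_t|)$. For $\nu\neq0$, the direct and the relayed quality of service from $x$ to $y$ at time $t$ are
$$
D_t(x,y,\nu)=g\left(\frac{k_t(x,y)}{\int k_t(z,y)\,\nu(dz)}\right),
$$
$$
R_t(x,y,\nu)=\max\Big\{D_t(x,y,\nu),\ \nu\text{-}\operatorname*{ess\,sup}_{z\in\mathcal L}\,\min\{D_t(x,z,\nu),D_t(z,y,\nu)\}\Big\}.
$$
In [1] the essential supremum is taken over $W$, with respect to the time-$t$ marginal $\nu_t$. This gives the same number, since $\nu_t(\psi>c)=\nu\{z:\psi(z_t)>c\}$ for every Borel function $\psi$ on $W$.

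Let $\mathcal B$ be the space of bounded measurable functions $I\to[0,\infty)$, with the supremum norm and the pointwise order. A user $x$ has four service trajectories in $\mathcal B$:
$$
(Q_1,Q_2,Q_3,Q_4)(x,\nu)=\big(R_\cdot(x,o,\nu),\ D_\cdot(x,o,\nu),\ R_\cdot(o,x,\nu),\ D_\cdot(o,x,\nu)\big).
$$
Throughout, $\tau_1,\dots,\tau_4:\mathcal B\to[0,\infty)$ are bounded, Borel and decreasing. The measures of frustrated users are $\nu[\tau]=(\nu[\tau]_i)_{i\le4}$, where
$$
\nu[\tau]_i(dx)=\tau_i(Q_i(x,\nu))\,\nu(dx),\qquad 0[\tau]=0 .
$$

*Measurability.* The kernel $k$ is Lipschitz in $(t,x,y)$ and lies between two positive constants. So, for fixed $\nu\ne0$, $D$ is bounded and Lipschitz in $(t,x,y)$. So is $R$, because minima, maxima and essential suprema preserve a common Lipschitz bound. Hence $Q_i(\cdot,\nu):\mathcal L\to\mathcal B$ is continuous and $\nu[\tau]$ is well defined. For $\nu=\lambda^{-1}\sum_{j\le m}\delta_{x_j}$ the essential supremum is a maximum over $j$, and for the same reasons $Q_i(x_j,\nu)$ is continuous in $(x_1,\dots,x_m)$. Thus $L_\lambda[\tau]_i(C)$ is a random variable for every Borel set $C$.

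### 1.2 What was known

Let $\mathcal K\supset\mathcal L$ be the space of measurable paths $I\to W$, and $\mathcal M(\mathcal K)$ its finite Borel measures. For $\delta\in\{3^{-m}:m\geq1\}$, the paper [1] defines a finite set $\Pi_\delta$ of paths on a space-time grid. It also defines the rounding map $\varrho:\mathcal K\to\Pi_\delta$ and the embedding $\imath:\Pi_\delta\to\mathcal K$ as step functions. Superscripts denote image measures. A function $F$ on $\mathcal M(\mathcal K)^4$ is *$\delta$-discretized* if $F(\mathbf m)=F((\mathbf m^\varrho)^\imath)$ for all $\mathbf m$.

In [1] it is also assumed that the time-zero marginal of $\mu$ is absolutely continuous, and that $g$ increases strictly until it reaches a value $c_+$, where it stays. The main theorem is the following.

**Theorem A** (Hirsch, Jahnel, Keeler, Patterson [1, Theorem 1.1]). *Suppose that $\tau_i(\gamma)=0$ whenever $\gamma_t\ge c_+$ for all $t$. Let $F:\mathcal M(\mathcal K)^4\to[-\infty,\infty)$ be increasing, $\delta$-discretized and bounded above, with $F(0)=-\infty$. If the finite-dimensional functions $\tau_i\circ\imath$ and $w\mapsto F(w^\imath)$ are upper semicontinuous, then*
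$$
\limsup_{\lambda\to\infty}\frac1\lambda\log\mathbb E\,e^{\lambda F(L_\lambda[\tau])}\le-\inf_{\nu\in\mathcal M}\{h(\nu)-F(\nu[\tau])\}.
$$
*If they are lower semicontinuous, then the $\liminf$ is at least the right-hand side.*

The proof occupies Sections 2–5 of [1] and uses two propositions and about a dozen lemmas. It sets up a network on the grid, studies its semicontinuity properties, applies Varadhan's lemma, and passes to the limit in the discrete variational problems. The lower bound also needs a regularized relay rule and a sprinkling coupling of two Poisson processes. The main application, to frustration probabilities, does not satisfy the hypotheses of the upper bound. It takes a second sprinkling argument [1, Section 6].

Tóbiás [2] extended the results to a model with random fadings by the same method, including the sprinkling. See [3] for a textbook introduction to the area. I know of no earlier proof of Theorem A by a different method.

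### 1.3 What is new

Let $(C_u)_{u\in U}$ be a finite Borel partition of $\mathcal L$, with empty parts allowed. Let $\Phi:[0,\infty)^{\{1,\dots,4\}\times U}\to[-\infty,\infty)$ be Borel, increasing and bounded above. Put
$$
G(\nu)=\Phi\Big(\big(\nu[\tau]_i(C_u)\big)_{i\le 4,\;u\in U}\Big).
$$

**Theorem 1.** *In the setting of Section 1.1,*
$$
\lim_{\lambda\to\infty}\frac1\lambda\log\mathbb E\,e^{\lambda G(L_\lambda)}=S,\qquad\text{where}\quad S=\sup_{\nu\in\mathcal M}\{G(\nu)-h(\nu)\}\in[-\infty,\infty).
$$

**Theorem 1 contains both halves of Theorem A.** Take $U=\Pi_\delta$, $C_u=\mathcal L\cap\varrho^{-1}(u)$ and $\Phi(w)=F(w^\imath)$. This $\Phi$ is increasing and bounded above. In either half of Theorem A it is semicontinuous, hence Borel. Since $F$ is $\delta$-discretized, $G(\nu)=F(\nu[\tau])$.

Theorem 1 needs no semicontinuity. It also drops the conditions $F(0)=-\infty$ and $\tau_i(\gamma)=0$ for $\gamma\geq c_+$, and the extra assumptions on $\mu$ and $g$.

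The difficulty in [1] is that $G$ is discontinuous: one user in an otherwise empty region can relay for many others. Varadhan's lower bound requires control of $G$ on a whole neighbourhood of $\nu$, and neighbourhoods contain such configurations. We use no neighbourhoods. We prescribe the exact number of users in each cell of a partition, with no users in the cells that $\nu$ leaves empty. This single event already has the right exponential cost. On it we compare $G(L_\lambda)$ with $G(\nu)$ by an inequality, with no appeal to continuity. The same inequality gives the upper bound.

*Credit.* The idea that rescaling a measure by $1\pm\varepsilon$ absorbs discretization errors is from [1, Proposition 2.1]. Lemma 2 combines it with the monotonicity noted in [1, Lemma 3.1], in a form that needs no discrete network. The identity in (5) and the measures $\sigma_n$ below also have counterparts in [1, Lemmas 3.11 and 5.1]. The counting is the classical method of types [4, Section 2.1], which Csiszár [5] combined with finite partitions to prove Sanov's theorem. König and Tóbiás [6] use explicit counting for a different routing model. No result from these sources is assumed below.

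## 2. The comparison lemma

If every occupied cell gains a fixed proportion of mass and no new cell becomes occupied, then interference grows and no essentially new relay appears. So service gets worse for everyone.

**Lemma 2.** *For every $a>1$ there is a finite partition $\mathcal P_a$ of $\mathcal L$ into Borel cells with the following property. Suppose $\nu,\nu'\in\mathcal M$ vanish on the same cells, and $\nu'(A)\ge a\,\nu(A)$ for every cell $A$. Then $G(\nu')\ge G(\nu)$.*

*Proof.* The space $\mathcal L$ is totally bounded by the Arzelà–Ascoli theorem, and $\log k_t(x,y)$ is Lipschitz in $(x,y)$, uniformly in $t$. We can therefore cut the sets $C_u$ into finitely many nonempty Borel cells so small that
$$
a^{-1/2}\le\frac{k_t(x',y')}{k_t(x,y)}\le a^{1/2}\qquad\text{for all } t\in I,\ x\sim x',\ y\sim y'. \tag{1}
$$
Here $\sim$ means "lies in the same cell as". These cells form $\mathcal P_a$.

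Let $\nu,\nu'$ be as in the statement. If one is zero then so is the other, so assume both are nonzero. Suppose $f,f'\ge0$ are bounded Borel functions with $f'(z')\ge f(z)$ whenever $z\sim z'$. Then, for every cell $A$,
$$
\int_A f'\,d\nu'\ \ge\ \nu'(A)\inf_A f'\ \ge\ a\,\nu(A)\sup_A f\ \ge\ a\int_A f\,d\nu. \tag{2}
$$

*Direct links.* Let $x\sim x'$ and $y\sim y'$. By (1), we may apply (2) to $f=a^{-1/2}k_t(\cdot,y)$ and $f'=k_t(\cdot,y')$. Summing over the cells gives
$$
\int k_t(z,y')\,\nu'(dz)\ge a^{1/2}\int k_t(z,y)\,\nu(dz).
$$
Also $k_t(x',y')\le a^{1/2}k_t(x,y)$. Since $g$ is increasing,
$$
D_t(x',y',\nu')\le D_t(x,y,\nu)\qquad\text{for all } t\in I,\ x\sim x',\ y\sim y'. \tag{3}
$$

*Relayed links.* Again let $x\sim x'$ and $y\sim y'$. For $\nu'$-almost every $z'$, the cell $A$ containing $z'$ has $\nu'(A)>0$, and hence $\nu(A)>0$. For such $z'$, applying (3) to both hops gives
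$$
\min\{D_t(x',z',\nu'),D_t(z',y',\nu')\}\le\inf_{z\in A}\min\{D_t(x,z,\nu),D_t(z,y,\nu)\}\le R_t(x,y,\nu).
$$
The last inequality holds because $\nu(A)>0$. Together with (3), this shows $R_t(x',y',\nu')\le R_t(x,y,\nu)$.

*Frustrated users.* Since $o\sim o$, we have shown that $Q_i(x',\nu')\le Q_i(x,\nu)$ for all $i$ whenever $x\sim x'$. As $\tau_i$ is decreasing, (2) applies to $f=\tau_i(Q_i(\cdot,\nu))$ and $f'=\tau_i(Q_i(\cdot,\nu'))$. It gives $\nu'[\tau]_i(A)\ge\nu[\tau]_i(A)$ for every cell $A$. Each $C_u$ is a union of cells and $\Phi$ is increasing, so $G(\nu')\ge G(\nu)$. ∎

## 3. Proof of Theorem 1

Subtracting a constant from $\Phi$, we may assume $G\le0$. Fix $a>1$ and the partition $\mathcal P_a$.

The cell counts $N_A=\lambda L_\lambda(A)$ are independent Poisson variables with means $\lambda\mu(A)$. Let $\mathcal P^+$ be the set of cells with $\mu(A)>0$. Call $n\in\mathbb N_0^{\mathcal P_a}$ *admissible* if it vanishes outside $\mathcal P^+$. The vector $N=(N_A)$ is almost surely admissible. For admissible $n$, put $|n|=\sum_A n_A$ and
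$$
\sigma_n=\sum_{A\in\mathcal P^+}\frac{n_A}{\lambda\mu(A)}\,\mu(\,\cdot\cap A).
$$
Then
$$
\sigma_n(A)=\frac{n_A}{\lambda},\qquad h(\sigma_n)=\sum_{A\in\mathcal P^+}\mu(A)\,\varphi\Big(\frac{n_A}{\lambda\mu(A)}\Big)<\infty .
$$

We need two elementary formulas. First, let $\theta(m)=\log m!-m\log m+m$. Comparing $\log m!$ with $\int_1^m\log s\,ds$ gives $0\le\theta(m)\le1+\log(m+1)$. In this notation,
$$
\mathbb P(N=n)=\prod_{A\in\mathcal P^+}e^{-\lambda\mu(A)}\frac{(\lambda\mu(A))^{n_A}}{n_A!}=\exp\Big(-\lambda h(\sigma_n)-\sum_{A\in\mathcal P^+}\theta(n_A)\Big). \tag{4}
$$
Second, $\varphi(as)=a\varphi(s)+as\log a-(a-1)$. So, whenever $h(\nu)<\infty$,
$$
h(a\nu)=a\,h(\nu)+a|\nu|\log a-(a-1)|\mu|\ \le\ a\big(h(\nu)+|\nu|\log a\big). \tag{5}
$$

**Lower bound.** Fix $\nu$ with $h(\nu)<\infty$ and set
$$
n_A=\lceil a\lambda\,\nu(A)\rceil .
$$
This vector is admissible because $\nu\ll\mu$. On the event $\{N=n\}$ we have $L_\lambda(A)\ge a\nu(A)$ for every cell, and $L_\lambda(A)=0$ exactly when $\nu(A)=0$. So Lemma 2 gives $G(L_\lambda)\ge G(\nu)$ on this event, and
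$$
\mathbb E\,e^{\lambda G(L_\lambda)}\ge e^{\lambda G(\nu)}\,\mathbb P(N=n).
$$
As $\lambda\to\infty$, we have $n_A/\lambda\to a\nu(A)$ and $\theta(n_A)=O(\log\lambda)$. By (4), and then Jensen's inequality on each cell,
$$
\lim_{\lambda\to\infty}\frac1\lambda\log\mathbb P(N=n)=-\sum_{A\in\mathcal P^+}\mu(A)\,\varphi\Big(\frac{a\nu(A)}{\mu(A)}\Big)\ge-h(a\nu).
$$
With (5), this gives
$$
\liminf_{\lambda\to\infty}\frac1\lambda\log\mathbb E\,e^{\lambda G(L_\lambda)}\ge G(\nu)-a\big(h(\nu)+|\nu|\log a\big).
$$
Let $a\downarrow1$ and take the supremum over $\nu$. The $\liminf$ is at least $S$.

**Upper bound.** Let $n$ be admissible. On $\{N=n\}$, the measures $L_\lambda$ and $a\sigma_n$ have cell masses $n_A/\lambda$ and $an_A/\lambda$. We use in turn Lemma 2, the bound $G\le0$, the definition of $S$, and (5). On this event,
$$
G(L_\lambda)\le G(a\sigma_n)\le\frac{G(a\sigma_n)}a\le\frac{S+h(a\sigma_n)}a\le\frac Sa+h(\sigma_n)+\frac{|n|}\lambda\log a .
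$$
This is also valid when $S=-\infty$, because $h(a\sigma_n)$ is finite. By (4), $\mathbb P(N=n)\le e^{-\lambda h(\sigma_n)}$. The entropy terms cancel, leaving
$$
\mathbb E\big[e^{\lambda G(L_\lambda)};\,N=n\big]\le e^{\lambda S/a}\,a^{|n|}.
$$

Fix $\kappa>0$. At most $(\kappa\lambda+1)^{\#\mathcal P_a}$ vectors $n$ satisfy $|n|\le\kappa\lambda$. Since $G\le0$, the remaining ones together contribute at most
$$
\mathbb P(|N|>\kappa\lambda)\le e^{-\kappa\lambda}\,\mathbb E\,e^{|N|}=e^{\lambda((e-1)|\mu|-\kappa)}.
$$
Therefore
$$
\limsup_{\lambda\to\infty}\frac1\lambda\log\mathbb E\,e^{\lambda G(L_\lambda)}\le\max\Big\{\frac Sa+\kappa\log a,\ (e-1)|\mu|-\kappa\Big\}.
$$
Let $a\downarrow1$ and then $\kappa\to\infty$. The $\limsup$ is at most $S$. This proves Theorem 1, and with it Theorem A. ∎

## 4. Frustration probabilities

The two corollaries in [1] now follow in a few lines.

**Corollary 3.** *Let $b\in\mathbb R^4$ and $\mathcal E=\{\nu\in\mathcal M:\ \nu[\tau]_i(\mathcal L)>b_i\text{ for all }i\le4\}$. Then*
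$$
\lim_{\lambda\to\infty}\frac1\lambda\log\mathbb P(L_\lambda\in\mathcal E)=-\inf_{\nu\in\mathcal E}h(\nu).
$$
*If $(1+\varepsilon)\mu\notin\mathcal E$ for some $\varepsilon>0$, the limit is strictly negative. Both statements remain true if any of the inequalities defining $\mathcal E$ are made non-strict.*

*Proof.* Let $G=0$ on $\mathcal E$ and $G=-\infty$ elsewhere. This function has the form required in Theorem 1, with the trivial partition, whether or not the inequalities are strict. This gives the limit.

For the second claim, take $a=\sqrt{1+\varepsilon}$ and the partition $\mathcal P_a$. Cells outside $\mathcal P^+$ are almost surely empty. If in addition $0<L_\lambda(A)\le a\mu(A)$ for all $A\in\mathcal P^+$, then Lemma 2 gives $G(L_\lambda)\le G(a^2\mu)=-\infty$, that is, $L_\lambda\notin\mathcal E$. Hence
$$
\mathbb P(L_\lambda\in\mathcal E)\le\sum_{A\in\mathcal P^+}\Big(\mathbb P(N_A=0)+\mathbb P\big(N_A>a\lambda\mu(A)\big)\Big)\le\sum_{A\in\mathcal P^+}\Big(e^{-\lambda\mu(A)}+e^{-\lambda\mu(A)\varphi(a)}\Big).
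$$
The last step is Markov's inequality for $a^{N_A}$. The sum has finitely many terms and $\varphi(a)>0$, so it decays exponentially. ∎

Corollaries 1.2 and 1.3 of [1] are the special case
$$
\tau_i(\gamma)=\mathbf 1\Big\{\int_0^T\mathbf 1\{\gamma_t<c_i\}\,dt>s_i\Big\}
$$
with thresholds $c_i$ and $s_i$. These functions are bounded and decreasing. By Fatou's lemma they are indicators of open subsets of $\mathcal B$, so they are Borel.

## References

[1] C. Hirsch, B. Jahnel, P. Keeler, R. Patterson, *Large deviations in relay-augmented wireless networks*, Queueing Systems 88 (2018), 349–387. arXiv:1510.04146.

[2] A. J. Tóbiás, *Highly dense mobile communication networks with random fadings*, Master's thesis, TU Berlin, 2016. arXiv:1606.06473.

[3] B. Jahnel, W. König, *Probabilistic Methods in Telecommunications*, Compact Textbooks in Mathematics, Birkhäuser, 2020.

[4] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

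[5] I. Csiszár, *A simple proof of Sanov's theorem*, Bull. Braz. Math. Soc. 37 (2006), 453–459.

[6] W. König, A. Tóbiás, *A Gibbsian model for message routeing in highly dense multihop networks*, ALEA Lat. Am. J. Probab. Math. Stat. 16 (2019), 211–258. arXiv:1704.03499.
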